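# The Lower Critical Solution Temperature of a Lattice Polymer Solution without a Closure Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Demixing on heating is investigated for the model that underlies the Born-Green-Yvon (BGY) lattice theory of polymer solutions. The model consists of self-avoiding solvent and polymer chains and holes, with constant nearest-neighbor energies that obey the geometric mean rule. No approximation is made to its partition function. On a three-dimensional lattice of large but finite coordination number $z$, we prove that it has a lower critical solution temperature (LCST). At fixed pressure the solution is homogeneous at lower temperatures and separates into two liquids at higher ones. As $z$ grows, the LCST converges to a value determined by the pure components, and the error of the BGY prediction tends to zero. The dependence of this value on chain length is given explicitly. The proof does not extend to $z=6$.

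## Introduction

Polymers dissolved in chemically similar solvents often precipitate on heating, above a lower critical solution temperature (LCST) [1]. The corresponding-states [2] and lattice-fluid [3] theories attribute this to the greater free volume of the solvent. Luettmer-Strathmann and Lipson [4] used the Born-Green-Yvon (BGY) lattice theory [5] to predict, from pure-component parameters, the LCST of polyethylene in $n$-alkanes and its variation with chain length. That work and later treatments [6–8] rest on approximate free energies whose errors are not controlled. They do not establish that a model of chains and holes actually has an LCST.

Exact LCSTs are known for special models of small molecules, such as decorated lattices [9] and a planar mixture of squares and triangles [10]. For chains, the evidence beyond approximate theory comes from simulation; see Ref. [11] for a recent example. Mean-field transitions become exact at infinite interaction range [12]. They have been shown to survive at finite range for point particles [13,14], and for particles whose hard cores act only within cells [15]. These theorems do not cover chain molecules.

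In this work we prove that the model of Ref. [4] has an LCST when it is placed on a three-dimensional lattice of large coordination number. To our knowledge this is the first such proof for flexible chains with forces of finite range. The outcome is governed by

$$\chi(T)=\frac{h_sE_2+r_1\phi_s\big(\sqrt{E_2}-\sqrt{E_1}\big)^2}{k_BT},\tag{1}$$

where $E_1$ and $E_2$ are the cohesive energies per segment of solvent and polymer, $r_1$ is the length of the solvent, and $h_s=1-\phi_s$ is the hole fraction of the pure solvent. Long chains dissolve when $\chi<1/2$ and demix when $\chi>1/2$. The following sections describe the model, give conditions for one phase and for two, and apply them along an isobar.

## Lattice model for chain fluids

We place a cell of $M$ sites, each of volume $v$, at every point $x$ of $\mathbb Z^3$; a similar geometry is used in Ref. [15]. Two sites are nearest neighbors if they lie in the same cell or in cells that share a face, so that $z=7M-1$. A molecule of species $i$ is a self-avoiding chain of $r_i$ contiguous sites, with $1\le r_1<r_2$. No site is occupied twice. Each pair of nonbonded neighboring segments has the energy

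$$\epsilon_{ij}=-2\sqrt{E_iE_j}/(z+1).\tag{2}$$

We write $\beta=1/k_BT$ and $b_i=(\beta E_i)^{1/2}$.

The *route* $\gamma$ of a molecule is the ordered list of the cells of its segments. Since $7^{r_i-1}$ routes of species $i$ start in each cell, we set $p_\gamma=7^{1-r_i}$. Let $k_\gamma=M\kappa_\gamma$ be the number of molecules with route $\gamma$, regarded as a variable of the cell in which $\gamma$ starts. These numbers fix the site fractions $\phi_{i,x}$ and $h_x=1-\phi_{1,x}-\phi_{2,x}$, as well as $s_x=b_1\phi_{1,x}+b_2\phi_{2,x}$. A configuration $k$ is allowed if every $h_x\ge0$.

Every assignment of distinct sites to the segments in each cell gives a valid arrangement of the chains. The exact grand-canonical weight of $k$ is therefore

$$e^{-H}=\prod_\gamma\frac{(M^{1-r_i}p_\gamma e^{m_i})^{k_\gamma}}{k_\gamma!}\ \prod_x\frac{M!}{(Mh_x)!}\ \exp\Big(\frac M7\sum_x\sum_{y\sim x}s_xs_y\Big).\tag{3}$$

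Here $y\sim x$ means that $y$ equals $x$ or shares a face with it. The field $m_i$ is $\beta\mu_i$ plus a constant that absorbs chain orientation and the bonded and self pairs.

We share the factor of each route equally among its segments. Stirling's formula then gives $H=\sum_xH_x$, with $H_x=MF_x+O(\ln M)$ and

$$F_x=f(\phi_{1,x},\phi_{2,x})+\sum_i\sum_{\gamma\ni x}\frac{\kappa_\gamma}{r_i}\ln\frac{r_i\kappa_\gamma}{p_\gamma\phi_{i,x}}+\frac1{14}\sum_{y\sim x}(s_x-s_y)^2,\tag{4}$$

$$f=\sum_i\frac{\phi_i}{r_i}\Big(\ln\frac{\phi_i}{r_i}-1-m_i\Big)+h\ln h+\phi_1+\phi_2-s^2.\tag{5}$$

Equation (5) is the lattice-fluid free energy [3]. We measure distances between cells in the maximum norm and set $\rho=r_2$. Then $H_x$ depends only on cells within distance $\rho$ of $x$.

In Eq. (4) a route is counted once for each segment that it places in $x$, so that $\sum\kappa_\gamma=\phi_{i,x}$ and $\sum p_\gamma=r_i$ for each species. The middle term is thus a relative entropy. It and the last term are nonnegative, and both vanish for the uniform patterns $\kappa_\gamma=p_\gamma\phi_i/r_i$. Since each cell has only polynomially many states in $M$,

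$$\hat P\equiv\beta Pv=-\min f+O(\ln M/M).\tag{6}$$

Suppose that $f$ has one or two minimizers $\phi^a$, each with a positive definite Hessian. They have $\phi_1,\phi_2,h>0$. Let $\kappa^a$ be the corresponding uniform patterns, and let $\omega_x$ label the minimizer nearest to $(\phi_{1,x},\phi_{2,x})$. Define $u_x=F_x-\min f$ and $D^a_x=\sum(\kappa_\gamma-\kappa^a_\gamma)^2$, where the sum is over routes starting in $x$. Then, for each $a$,

$$C^{-1}\sum_{\gamma\ni x}(\kappa_\gamma-\kappa^{\omega_x}_\gamma)^2\le u_x\le C\sum_{|y-x|\le\rho}D_y^a.\tag{7}$$

The lower bound follows from nondegeneracy and Pinsker's inequality. The upper bound holds because $u_x$ is bounded and has a smooth minimum at $\kappa^a$. Throughout, $C$ denotes constants independent of $M$, and subscripts show their dependence on auxiliary parameters.

An *equilibrium state* is a translation-invariant distribution of $k$ that minimizes $\langle H_0\rangle-S$, where $S$ is the entropy per cell. A *phase* is an ergodic equilibrium state. We use the following standard facts [16]:

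- Equilibrium states exist and decompose into phases.
- Their conditional distributions in finite regions are Boltzmann distributions.
- Their densities are subgradients of the convex function $\hat P(m_1,m_2)$.
- Their limits, as the fields converge, are again equilibrium states.

## Application to a single phase

**(A)** *If $f$ has a single minimizer, and it is nondegenerate, then for all large $M$ there is exactly one equilibrium state. The bound on $M$ is uniform on compact sets of such $(T,m_1,m_2)$.*

To prove this we couple two states by block updates, in the spirit of Refs. [17,18]. We write $\kappa^*$ for the uniform pattern, set $k^*=\lfloor M\kappa^*\rfloor$, and drop the label $a$.

Tile $\mathbb Z^3$ with cubes $\Lambda^+$ of side $L$, and remove from each a shell of thickness $\rho$ to obtain a block $\Lambda$. No $H_x$ depends on two blocks. The *surroundings* of $\Lambda$ are the outside cells within distance $2\rho$ of it. Its *rim* consists of the surroundings and the cells of $\Lambda$ within distance $2\rho$ of them. A *sweep* redraws every block from its Boltzmann distribution given the surroundings. It leaves equilibrium states invariant.

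Consider the trial configuration that equals $k^*$ in $\Lambda$, except on the rim, where it equals $\min(k,k^*)$. It is allowed, because the variables contributing to any one cell are either all at most their old values or all at most $k^*$. A block has at most $M^{C_L}$ configurations. Comparing their weights with that of the trial configuration and using Eq. (7), we find that, except with probability $1/M$,

$$\sum_{x\in\Lambda^+}D_x({\rm new})\le C\sum_{y\in{\rm rim}}D_y({\rm old})+C_L\frac{\ln M}{M}.\tag{8}$$

Let $W=\sum_xe^{-|x-x_0|/L}D_x$, for any center $x_0$, and shift the tiling at random before each sweep. A given cell lies in a rim with probability at most $C/L$, and the weights vary by a bounded factor across a cube and its rim. Hence

$$\langle W({\rm new})\rangle\le (C/L)\,W({\rm old})+C_L\ln M/M.\tag{9}$$

We fix $L>8\rho$ so that $C/L\le1/2$. After $n=\lceil2\log_2M\rceil$ sweeps, $\langle D_x\rangle\le C\ln M/M$, whatever the initial configuration. This bound persists under further random sweeps, and under a bounded number of sweeps with prescribed shifts. Call a cell *regular* if its variables satisfy $|k_\gamma-M\kappa_\gamma^*|\le M^{0.55}$. By Markov's inequality, a given cell is then irregular with probability at most $CM^{-0.1}\ln M$.

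Next we compare two copies $k$ and $k'$ whose surroundings of $\Lambda$ are regular. Let $u^{(2)}_x$ be the quadratic Taylor term of $u_x$ at $\kappa^*$. It inherits both bounds in Eq. (7). Extend the difference $d=k'-k$ from the surroundings into $\Lambda$ so as to minimize $\sum_{\Lambda^+}u_x^{(2)}(d)$. Let $\bar d$ be this extension, rounded to integers.

By Eq. (8), with $k^*$ as the old values in $\Lambda$, both conditional distributions are concentrated on $w=k-M\kappa^*=O(M^{0.55})$, up to probability $1/M$. In this range Stirling's series gives

$$\sum_{\Lambda^+}H_x={\rm const}+\frac1M\sum_{\Lambda^+}u^{(2)}_x(w)+O(M^{-0.35}).\tag{10}$$

Adding the minimizing extension to $w$ changes the quadratic form by an amount independent of the values of $w$ in $\Lambda$. Rounding contributes $O(M^{-0.45})$ to Eq. (10). The distributions of $k_\Lambda+\bar d$ and $k'_\Lambda$ therefore differ by $O(M^{-1/3})$ in total variation. If $|d|\le M^{0.1}$ on the surroundings, the same estimate holds for $k_\Lambda$ and $k'_\Lambda$ without a shift, since the cross term in Eq. (10) is then $O(M^{-0.35})$.

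We now run the two copies through a cycle with common tilings:

1. In $n$ random sweeps we couple $k_\Lambda$ and $k'_\Lambda$ so that they agree with maximal probability.
2. In $n$ further random sweeps we couple $k_\Lambda+\bar d$ and $k'_\Lambda$ in this way.
3. In eight final sweeps, with shifts in $\{0,\lfloor L/2\rfloor\}^3$, we return to the first coupling. These blocks cover every cell.

Let $\mathcal G$ be the event that, after the first stage, no irregular cell and no failure of the second coupling occurs within distance $C\ln M$ of the origin. Its complement has probability at most $M^{-0.1}(\ln M)^C$.

In a successful update of the second stage, comparison of the minimizing extension with the extension by zero gives

$$\sum_{\Lambda^+}|d_x({\rm new})|^2\le C\sum_{\rm rim}|d_y({\rm old})|^2+C_L.$$

Thus the contraction in Eq. (9) applies to $\sum_xe^{-|x-x_0|/L}|d_x|^2$, with an additive constant, as long as $\mathcal G$ has not been violated. For $x_0$ near the origin, the cells beyond distance $C\ln M$ contribute only $O(1)$. At the end of the second stage the mean of this sum on $\mathcal G$ is therefore bounded. Apart from a further probability $O(M^{-0.2})$, we then have $|d|\le M^{0.1}$ within distance $20L$ of the origin.

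Each successful update of the third stage sets $d=0$ in its block and leaves $d$ unchanged elsewhere. Consequently, for any two initial configurations, the copies disagree at the origin after the cycle with probability at most $M^{-0.1}(\ln M)^C$.

Finally, a block with identical surroundings is updated identically in both copies. The final disagreement is therefore impossible unless the copies initially disagree within distance $2L(2n+8)$. If $\pi$ is the supremum over cells of the probability of disagreement, one cycle replaces it by at most

$$M^{-0.1}(\ln M)^C\cdot C(\ln M)^3\,\pi\le\pi/2$$

for large $M$. Repeating the cycle shows that any two equilibrium states coincide, which proves (A).

## Application to competing phases

**(B)** *Suppose that at $m=m^*$ the function $f$ has exactly two minimizers $\phi^I$ and $\phi^{II}$, both nondegenerate, with different values of $\phi_2$. For every $\alpha>0$ there is an $\eta>0$ such that, for large $M$ and $|m-m^*|\le\eta$, no phase gives both labels a probability of $2\alpha$ or more.*

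As in the Peierls argument, we show that interfaces are too costly. The phases are not related by a symmetry, so we remove the interfaces by patching together independent copies of the state.

We construct $u_x$, $\omega_x$ and $D_x^a$ at $m^*$, and subtract the constant $M\min f$ from $H_x$. With $\zeta=C(\eta+\ln M/M)$, we have $|H_x-Mu_x|\le\zeta M$, and the entropy of one cell is at most $\zeta M$. Comparison with a uniform pattern shows that the minimal free energy $\mathcal F$ per cell, and every phase, satisfy

$$|\mathcal F|\le C\zeta M,\qquad\langle u_0\rangle\le C\zeta.\tag{11}$$

Assume that some phase gives both labels probability at least $2\alpha$. We shall choose, in this order, an integer $J$, a small number $\tau<\alpha/2$, and $\zeta$. We put $R=4\rho(J+1)$.

**Selection of the large interfaces.** An *interface edge* joins two cells that share a face and have different labels. Its ends are *interface cells*. Some polymer route visits both ends, so Eq. (7) gives $u_x+u_y\ge1/C$ on every such edge. We group the interface cells into clusters by linking those at distance at most $2R$.

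Every elementary square contains an even number of interface edges, all from one cluster. The edges of a finite cluster therefore bound a set of cells, its *interior*, which lies in the smallest box containing the cluster. Let $\delta_n$ be the density of cells in clusters of diameter $n\le\infty$. The interiors of the clusters of finite diameter $n$ cover a fraction at most $(n+1)^3\delta_n$ of the lattice.

Let $n_0$ be the least positive integer for which

$$\delta\equiv\sum_{n_0\le n\le\infty}\delta_n\ge\tau(n_0+1)^{-5}.\tag{12}$$

Then $\sum_{n<n_0}(n+1)^3\delta_n<\tau$. Such an $n_0$ exists. Otherwise all clusters would be finite, each cell would lie in finitely many interiors, and the interiors would cover a fraction less than $\tau$. Exchanging the labels in every interior would then give a constant label, which is nonrandom by ergodicity. This contradicts our assumption.

Let $\omega'$ be obtained by exchanging the labels in the interior of each cluster of diameter less than $n_0$. Let $\Gamma$ be the union of the other clusters. It has density $\delta$, with $0<\delta\le C\zeta$. Three properties follow.

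First, ${\rm Prob}(\omega'_0\ne\omega_0)\le\tau$, and all interface edges of $\omega'$ have their ends in $\Gamma$.

Second, $\omega'=\omega$ within distance $R$ of $\Gamma$. Indeed, the $R$-neighborhood of a large cluster is connected, meets no other cluster, and is too wide to fit in the interior of a small one.

Third, the entropy per cell of $(\Gamma,\omega')$ is at most $C_{R,\tau}\delta$. To specify this pair in a large box, mark one cell in each cluster and explore the cluster from there, at a cost $C_R$ per cell of $\Gamma$. This determines $\omega'$ up to a global exchange. Apart from surface effects, the marks have density at most $y=2R\delta/n_0$. Their entropy is at most $y\ln(e/y)$, which is at most $C_{R,\tau}\delta$ by Eq. (12).

**Patching.** Let $\Gamma_j$ be the set of cells within distance $4\rho j$ of $\Gamma$, and let $U_j=\langle u_0;\Gamma_j\rangle$. The semicolon restricts the average to the event that the origin lies in the set. We have

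$$\delta/C\le U_j\le C(j+1)^3\delta.\tag{13}$$

Fix $1\le j\le J$ and let $Y=\Gamma_{j+1}\setminus\Gamma_{j-1}$. Let $\Omega_a$ be the set of cells outside $\Gamma_j$ with $\omega'=a$. Its density $\alpha_a$ is at least $2\alpha-\tau-C_R\delta\ge\alpha$.

For a given $a$, take independent copies $k^{(1)},k^{(2)},\dots$ of the phase. Let $l(x)$ be the first copy whose set $\Omega_a$ contains $x$, and let $\hat k_x=k_x^{(l(x))}$. Define $\tilde k_x=\min(\hat k_x,\lfloor M\kappa^a\rfloor)$ if $l$ is not constant within distance $2\rho$ of $x$, and $\tilde k_x=\hat k_x$ otherwise.

The variables contributing to any cell either come from a single copy or are all capped, so $\tilde k$ is allowed. Its distribution is translation invariant, and its free energy is therefore at least $\mathcal F$.

We say that the origin is *near a seam* if $l$ is not constant within distance $4\rho$ of it. Where $l$ is constant within distance $3\rho$, the energy $H_x(\tilde k)$ is that of the copy $l(x)$. Elsewhere it exceeds that energy by at most $Mu_x(\tilde k)+2\zeta M$. Independence, Eq. (7) and translation invariance give

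$$\langle H_0(\tilde k)\rangle\le\frac{\langle H_0;\Omega_a\rangle}{\alpha_a}+CM\,\big\langle D^a_0(\hat k)+\zeta\,;\ \text{near a seam}\big\rangle.\tag{14}$$

If the origin is near a seam, consider the first copy $l'\le l(0)$ whose $\Omega_a$ meets the ball of radius $4\rho$. This $\Omega_a$ does not contain the ball, which must then also meet $\Gamma_j$. Hence the origin lies in the set $Y$ of copy $l'$.

The case $l'=l(0)$ contributes at most $C\langle u_0;Y\cap\Omega_a\rangle/\alpha_a$ to the average of $D_0^a$ in Eq. (14), because $\omega=a$ on $Y\cap\Omega_a$. By independence, the case $l'<l(0)$ contributes at most

$$\sum_{l\ge2}(l-1)(1-\alpha_a)^{l-2}\,{\rm Prob}(0\in Y)\,\langle D_0^a;\Omega_a\rangle\le\frac{C_R\,\delta\,(\tau+\zeta)}{\alpha_a^2}.\tag{15}$$

Here we used Eq. (11) and the first property above. In the same way, the probability of being near a seam is at most $C_R\delta/\alpha_a$.

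For the entropy, order the cells of a large box lexicographically. Let $\sigma_x$ be the entropy of the conditional distribution of $k_x$, given the earlier cells and $(\Gamma,\omega')$ in the box enlarged by $2R$. Let $S_a$ be the average of $\langle\sigma_x;\Omega_a\rangle$ over the box, in the limit of large boxes along a subsequence. The chain rule and the third property give

$$S\le S_I+S_{II}+C_R\zeta M\delta+C_{R,\tau}\delta.\tag{16}$$

Now apply the chain rule to $\hat k$, conditioning further on the earlier cells and the pairs $(\Gamma,\omega')$ of all copies. Conditioning cannot raise the entropy. By independence the term of cell $x$ becomes $\langle\sigma_x;\Omega_a\rangle/\alpha_a$. Capping loses at most $\zeta M$ per capped cell, so

$$S(\tilde k)\ge(S_a-C_R\zeta M\delta)/\alpha_a.\tag{17}$$

Combining Eqs. (14), (15) and (17), we obtain

$$\alpha_a\mathcal F\le\langle H_0;\Omega_a\rangle-S_a+C_0M\langle u_0;Y\cap\Omega_a\rangle+C_R\alpha^{-1}(\tau+\zeta)M\delta,$$

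where $C_0$ does not depend on $J$. We add these inequalities for $a=I,II$ and use Eqs. (11) and (16). The sets $\Omega_I$, $\Omega_{II}$ and $\Gamma_j$ partition the lattice, and $\langle H_0\rangle-S=\mathcal F$. The bulk terms therefore cancel and leave

$$U_j\le C_0(U_{j+1}-U_{j-1})+\big[C_R\alpha^{-1}(\tau+\zeta)+C_{R,\tau}/M\big]\delta.\tag{18}$$

If $C_0(U_{j+1}-U_{j-1})>U_j/2$ for every $1\le j\le J$, then $U_j$ grows geometrically. Equation (13) excludes this once $J$ exceeds a constant, and we fix such a $J$. For some $j$, Eqs. (13) and (18) then force the square bracket to be at least $1/(2C)$. This is false when $\tau$ and $\eta$ are small and $M$ is large, which proves (B).

By Eqs. (7) and (11), every phase consequently has site fractions within $O(\alpha+\sqrt\zeta)$ of $\phi^I$ or of $\phi^{II}$.

## Phase separation in binary solutions

To follow an isobar, we introduce the density $\phi=\phi_1+\phi_2$ and the composition $c=\phi_2/\phi$. We also set $\nu=(1-c)/r_1+c/r_2$, $b=(1-c)b_1+cb_2$ and $\Delta=b_2-b_1$. The function $g(c,\phi)=(f|_{m=0}+\hat P)/\phi$ satisfies

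$$\frac{\partial g}{\partial\phi}=\frac{\Pi-\hat P}{\phi^2},\qquad\Pi=-\ln h-(1-\nu)\phi-b^2\phi^2.\tag{19}$$

When $\min f=-\hat P$, the minimizers of $f$ are the points at which a line of slope $t=m_2/r_2-m_1/r_1$ touches $G(c)=\min_\phi g$ from below.

We assume $E_2\ge E_1$ and $r_1\Delta^2<b_2^2$; the second condition does not depend on temperature. We fix $P>0$ and a closed temperature interval $\mathcal I$ in which the pure solvent is a stable liquid. This means that $g(0,\phi)$ has a single minimizer $\phi_s$, with $\partial\Pi/\partial\phi>0$ there, and that $\phi_s$ exceeds the critical density $\phi_c=1/(1+\sqrt{r_1})$.

Since $\Pi$ decreases with $c$, every minimizer of $g(c,\cdot)$ is at least $\phi_s$. At a root of $\Pi=\hat P$,

$$\phi\,\frac{\partial\Pi}{\partial\phi}=2\hat P+\frac{\phi^2}{h}+2\ln h+2\phi-\nu\phi.\tag{20}$$

The right side is positive at $c=0$, $\phi=\phi_s$. It increases with $c$, and its derivative with respect to $\phi$ is $\phi^2/h^2-\nu>0$ for $\phi>\phi_c$. There is thus exactly one root $\phi(c)\ge\phi_s$. It is smooth and increasing, and the mixture is a liquid at every composition.

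The sign of $G''$ is that of the Hessian determinant of $f$. This Hessian is $\mathbf B-2\mathbf b\mathbf b^{\sf T}$, with $B_{ij}=\delta_{ij}/(r_i\phi_i)+1/h$ and $\mathbf b=(b_1,b_2)$. Hence $G''$ has the sign of $1/2-X$, where

$$X=\mathbf b^{\sf T}\mathbf B^{-1}\mathbf b=V-A^2/N,\tag{21}$$

$$V=hb_2^2+r_1\phi_1\Delta^2,\qquad A=hb_2+r_1\phi_1\Delta,\qquad N=h+r_1\phi_1+r_2\phi_2.$$

This is a form of the lattice-fluid spinodal [3]. At $c=0$, $V$ equals the quantity $\chi$ of Eq. (1). Let a prime denote $d/d\phi_2$ along the isobar. Then

$$V'=-r_1\Delta^2-(b_2^2-r_1\Delta^2)\phi'<0,\tag{22}$$

so that $\chi_{r_2}(T)\equiv\max_cX<\chi(T)$ for every $r_2>r_1$.

For large $r_2$, the functions $A$ and $-V'$ are bounded away from zero, and $V$ and $A$ have bounded derivatives. Furthermore $N'=r_2+O(1)$ and $N''=O(1)$. At a zero of $X'$ we therefore have

$$N=A\,(r_2/|V'|)^{1/2}+O(1),\qquad X''=-2A^2N'^2/N^3+O(1)<0.$$

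Since $X'>0$ at $c=0$ and $X'<0$ at $c=1$, the function $X$ has a single stationary point, a maximum. Evaluating Eq. (21) there gives, uniformly in $\mathcal I$,

$$\chi_{r_2}=\chi-2A_s(K/r_2)^{1/2}+O(1/r_2),\tag{23}$$

$$A_s=h_sb_2+r_1\phi_s\Delta,\qquad K=r_1\Delta^2+(b_2^2-r_1\Delta^2)\,\frac{1/r_1+2b_1\phi_s\Delta}{\phi_s/h_s+1/r_1-2b_1^2\phi_s}.$$

Mechanical stability gives $X<1/2$ at $c=0$ and $c=1$. If $\chi_{r_2}<1/2$, then $G''>0$ everywhere. If $\chi_{r_2}>1/2$ and $r_2$ is large, $G$ is concave on exactly one interval. It then has exactly one double tangent, of slope $t^*$, with $G''>0$ at both points of contact.

We now return to the exact model. At fixed $t$ its pressure increases strictly with $m_1$. Its isobar is therefore a continuous curve $m(t)$, which by Eq. (6) converges to that of $f$, uniformly for bounded $t$. Convexity of the pressure has two further consequences. The compositions of equilibrium states do not decrease with $t$, and their densities converge to the minimizer of $f$ wherever this is unique.

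If $\chi_{r_2}<1/2$, statement (A) applies on any bounded interval of $t$. The composition of the unique state varies continuously, and for a sufficiently long interval it covers any prescribed range $[c_0,1-c_0]$.

If $\chi_{r_2}>1/2$, statement (B) applies on a short interval around $t^*$, with $\phi_2^I<\phi_2^{II}$. Consider the values of $t$ that admit an equilibrium state with $\phi_2\le(2\phi_2^I+\phi_2^{II})/3$, and those that admit one with $\phi_2\ge(\phi_2^I+2\phi_2^{II})/3$. Both sets are closed, and each contains an end of the interval. By (B) they cover the interval, so they intersect. At a common point, decomposition into phases yields one phase near $\phi^I$ and another near $\phi^{II}$. This establishes our main result.

**(C)** *Under the assumptions above, let $T$ lie in $\mathcal I$.*

*(i) If $\chi_{r_2}(T)<1/2$, then for every $c_0>0$ and all sufficiently large $z$ the solution is a single phase at every composition in $[c_0,1-c_0]$. This holds uniformly on compact sets of such temperatures. It applies to every chain length $r_2>r_1$ if $\chi(T)\le1/2$.*

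*(ii) If $r_2$ is large and $\chi_{r_2}(T)>1/2$, then for all sufficiently large $z$ two liquid phases of different composition coexist at $T$ and $P$. As $z\to\infty$ their compositions and densities tend to those at the ends of the double tangent. This applies to all long enough chains if $\chi(T)>1/2$.*

It remains to show that (i) and (ii) occur in this order on heating. They do whenever

$$E_2\ge E_1,\qquad r_1\big(\sqrt{E_2/E_1}-1\big)^2\le1/15,\tag{24}$$

and $P$ is slightly below the critical pressure of the solvent. On such an isobar the solvent is a stable liquid from $T=0$, where $h_s=0$, up to a boiling point close to its critical point [3].

At the critical point $b_1^2=1/(2h_c^2)$, where $h_c=1-\phi_c$, so that $\chi\ge1/(2h_c)>1/2$. At the lower temperature where $h_s=1/20$, Eq. (19) gives $b_1^2\le\ln20/0.95^2<3.32$, and Eq. (24) gives $E_2/E_1<1.59$. There

$$\chi<3.32\,(1.59/20+0.95/15)<0.48.$$

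Condition (24) includes the case of identical segments, for which free volume is the only cause of demixing. It is also met by the solvent lengths and energy ratios that Ref. [4] lists for polyethylene in nonane through tridecane.

For long chains the analytic function $\chi_{r_2}(T)$ therefore rises through $1/2$ at some temperature $T_L$. Shrink $\mathcal I$ so that $\chi_{r_2}=1/2$ only at $T_L$, and take $c_0$ so small that the maximum of $X$ lies in $(c_0,1-c_0)$. We define the LCST of the exact model, $T_L(z)$, as the infimum of the temperatures in $\mathcal I$ at which a miscibility gap overlaps this range. Statement (C) gives

$$\lim_{z\to\infty}T_L(z)=T_L.\tag{25}$$

If $\chi(\theta)=1/2$ and $d\chi/dT>0$ at $\theta$, Eq. (23) gives the effect of chain length on the crossing near $\theta$:

$$T_L=\theta+\frac{2A_s\sqrt K}{d\chi/dT}\,r_2^{-1/2}+O(1/r_2),\tag{26}$$

with all coefficients evaluated at $\theta$. The form of this law is familiar from mean-field theory [3,19]. Equation (25) shows that it describes the limit of the true phase boundary.

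Finally, we compare with the BGY free energy [4,5],

$$\hat a=\sum_{i={\rm h},1,2}\Big(\frac{\phi_i}{r_i}\ln\phi_i+\frac{zq_i\phi_i}{2r_i}\Big\{\ln\frac{\xi_i}{\phi_i}-\ln\sum_{j={\rm h},1,2}\xi_je^{-\beta\epsilon_{ij}}\Big\}\Big).\tag{27}$$

Here $q_iz=r_i(z-2)+2$, $\xi_i=q_i\phi_i/(r_iQ)$ and $Q=\sum_jq_j\phi_j/r_j$. Holes have unit length and zero energies.

Because $Q=1-(2/z)\sum_i(1-1/r_i)\phi_i$, the first term in braces contributes a linear function of the site fractions plus $O(1/z)$. By Eq. (2), the second contributes $-s^2+O(1/z)$. Thus $\hat a$ equals $f$ up to linear terms and a remainder that is $O(1/z)$ together with its derivatives. Such a perturbation preserves a single nondegenerate minimizer, and it preserves the jump of the minimizer near $t^*$. The BGY prediction therefore also tends to $T_L$, and its difference from the exact LCST vanishes as $z\to\infty$.

## Conclusion

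We have shown that chains and holes with constant attractions obeying the geometric mean rule demix on heating, in three dimensions and with forces of finite range. At large coordination number, the LCST and its dependence on chain length follow from the pure components, and the BGY prediction is asymptotically exact.

The result has limits. The required coordination number depends on the chain length and on the distance from $T_L$, and we have not estimated it. We have not treated the immediate neighborhood of the critical point or the extremely dilute ends of the isobar. The simple cubic lattice, $z=6$, remains open, and the discrepancy with experiment that Ref. [4] found for the shorter alkanes is not resolved here.

## References

[1] P. I. Freeman and J. S. Rowlinson, Polymer 1, 20 (1960).

[2] D. Patterson and G. Delmas, Trans. Faraday Soc. 65, 1708 (1969).

[3] I. C. Sanchez and R. H. Lacombe, J. Phys. Chem. 80, 2352 (1976); Macromolecules 11, 1145 (1978).

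[4] J. Luettmer-Strathmann and J. E. G. Lipson, arXiv:cond-mat/9708121 (1997).

[5] J. E. G. Lipson, Macromolecules 24, 1334 (1991).

[6] P. Paricaud, A. Galindo and G. Jackson, Ind. Eng. Chem. Res. 43, 6871 (2004).

[7] A. A. Smith and P. D. Gujrati, arXiv:cond-mat/0604401 (2006).

[8] E. A. Clark and J. E. G. Lipson, Polymer 53, 536 (2012).

[9] J. C. Wheeler, J. Chem. Phys. 62, 433 (1975).

[10] J.-C. Lin and P. L. Taylor, Phys. Rev. Lett. 73, 2863 (1994).

[11] A. Petrov and A. Alexander-Katz, arXiv:2608.21264 (2026).

[12] J. L. Lebowitz and O. Penrose, J. Math. Phys. 7, 98 (1966).

[13] J. L. Lebowitz, A. Mazel and E. Presutti, J. Stat. Phys. 94, 955 (1999).

[14] A. De Masi, I. Merola, E. Presutti and Y. Vignaud, arXiv:0803.2767 and arXiv:0807.5080 (2008).

[15] Q. He, I. Jauslin, J. Lebowitz and R. Peled, arXiv:2510.24825 (2025).

[16] D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, 1978), Chapters 3 and 4.

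[17] R. L. Dobrushin and S. B. Shlosman, in *Statistical Physics and Dynamical Systems* (Birkhäuser, 1985), p. 347.

[18] F. Martinelli and E. Olivieri, Commun. Math. Phys. 161, 447 (1994).

[19] A. R. Shultz and P. J. Flory, J. Am. Chem. Soc. 74, 4760 (1952).
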